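# Steady viscous flows with point vortices, sources and sinks of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary Navier–Stokes equations in a bounded, multiply connected plane domain containing finitely many point vortices, sources and sinks. In general domains this problem was known to be solvable when the singularities are weak compared with the viscosity. We prove existence and an a priori bound for every viscosity, all strengths, and all smooth boundary data compatible with conservation of mass. The circulation is prescribed at vortices and sources, while at sinks it is selected by the flow. This distinction is necessary: we exhibit data for which a sink of flux $-2\pi\nu$ without circulation admits no solution. The proof maps each core to a half-cylinder, where a Fourier-mode analysis determines the vorticity at the singular point. This leads to one-sided maximum principles for the total head, which replace the missing capacity of a point in Leray's contradiction argument.

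## 1. Introduction

### 1.1. The flux problem with singular cores

Leray [L] proved that the steady Navier–Stokes equations in a bounded domain are solvable at every viscosity if no fluid crosses any boundary component on balance. Conservation of mass requires only that the total flux vanish. Solvability under this weaker condition is known as the flux problem. In the plane it was solved by Korobkov, Pileckas and Russo [KPR], and Zhang [Z] has recently treated Lipschitz domains and rough data.

These theorems concern flows with finite Dirichlet integral. They do not cover a boundary component that has shrunk to a point, which is the usual model of a thin rotating rod, a thin porous pipe or a drain. The velocity then behaves like $1/r$. This singularity is invariant under the Navier–Stokes scaling, so it does not become a small perturbation at any length scale.

Our purpose is to solve the plane flux problem in the presence of such points, with no restriction on their strength.

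### 1.2. The point-singularity model

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary components $\Gamma_0,\dots,\Gamma_M$ and outer normal $n$. Fix distinct points $x_1,\dots,x_N\in\Omega$. With $x^\perp=(-x^2,x^1)$, set
$$
U_{m,b}(x)=\frac{mx+bx^\perp}{|x|^2},\qquad U_j(x)=U_{m_j,b_j}(x-x_j).
$$
The field $U_j$ has flux $2\pi m_j$ and circulation $2\pi b_j$. We call $x_j$ a *source* if $m_j>0$, a *vortex* if $m_j=0$, and a *sink* if $m_j<0$. The problem is
$$
\begin{cases}
u\cdot\nabla u+\nabla p=\nu\Delta u,\quad \operatorname{div}u=0&\text{in }\Omega\setminus\{x_1,\dots,x_N\},\\
u=g&\text{on }\partial\Omega,\\
v:=u-\sum_jU_j\in H^1(\Omega).
\end{cases}\tag{1.1}
$$
Here $g$ is smooth and satisfies the necessary condition
$$
\int_{\partial\Omega}g\cdot n=2\pi\sum_jm_j .\tag{1.2}
$$

### 1.3. Earlier solvability results

Hamel [H] found explicit rotationally symmetric solutions. In a general domain with walls at rest, Pukhnachev [P] solved the problem with one vortex when its circulation is less than $2\pi\nu$ in absolute value. Russo and Tartaglione [RT] treated a source or sink whose flux is small compared with $\nu$. The survey [KPPR] discusses these questions within the flux problem. The large-data theory of very weak solutions [K] requires more integrability than $1/r$ has.

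Chen, Fei, Lin and Zhao [CFLZ] constructed flows with a strong vortex at the center of a disk. They assumed small viscosity and a wall velocity close to rigid rotation, extending the Prandtl–Batchelor construction of [FGLT]. Pan and Zhao [PZ] studied the corresponding exterior problem. The key device of [CFLZ] is to regard the punctured disk as a half-cylinder in the variable $s=-\log r$, and to treat the mean, the first Fourier mode and the higher modes separately. We use this device throughout.

To our knowledge, existence for arbitrary strength in a general domain has remained open, even for a single vortex.

### 1.4. Regular solutions and main results

Write $\omega=\operatorname{curl}v$. Away from the points $x_j$ this is the vorticity of $u$.

**Definition 1.1.** A solution of (1.1) is *regular* if $(u,p)$ is smooth in $\overline\Omega\setminus\{x_1,\dots,x_N\}$ and $\omega\in L^\infty(\Omega)$.

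**Theorem 1.2.** *Let $\nu>0$, and let $g$ and $m_1,\dots,m_N\in\mathbb R$ satisfy (1.2). Prescribe an arbitrary $b_j\in\mathbb R$ at every source and every vortex. Then there are values of $b_j$ at the sinks for which (1.1) has a regular solution.*

*Every regular solution with these data satisfies*
$$
\|v\|_{H^1(\Omega)}+\sum_j|b_j|\le C,\tag{1.3}
$$
*where $C$ depends only on $\Omega$, $\nu$, the points and the prescribed data. Moreover, $v\in C^{1,\alpha}(\overline\Omega)$ for some $\alpha>0$, and $\omega(x_j)=0$ at every source and every sink.*

In particular, Pukhnachev's problem is solvable for every circulation, and the source problem is solvable for every flux. The next result shows that the same formulation is false for sinks.

**Theorem 1.3.** *Let $\Omega$ be the unit disk, $N=1$, $x_1=0$, $m_1=-\nu$ and $b_1=0$. Let $g=-\nu x+\epsilon x^\perp$ with $0<|\epsilon|\le\nu/3$. Then (1.1) has no solution that is smooth in $\overline\Omega\setminus\{0\}$, whether regular or not.*

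If $b_1$ is left free, these data have the regular solution $U_{-\nu,\epsilon}$.

**Remark 1.4.** Suppose that the domain and data are symmetric under reflection in a line containing all the sinks. Then the construction of Section 4 can be carried out among symmetric fields, and it gives $b_j=0$ at the sinks. In this case sinks of any strength exist without circulation.

**Remark 1.5.** We do not claim uniqueness, and the constant in (1.3) is not explicit. At a weak sink there can also be solutions with unbounded vorticity, of order $r^{m_j/\nu}$, which allow the circulation to be prescribed. We do not study these. For $N=0$, the existence statement is the planar theorem of [KPR] for smooth data and zero force.

### 1.5. Mathematical difficulties and the main ideas

Let $H=p+\frac12|u|^2$ be the total head. The energy identity balances dissipation against the head carried in and out by the fluxes. Following Leray, we suppose that a sequence of solutions is unbounded, normalize it, and pass to an Euler flow. The argument of [KPR] then uses the fact that the head has a trace on each boundary component.

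A point has zero capacity. The limit flow therefore does not determine the values $H(x_j)$, and the dissipation could concentrate at the singular points. The proof has four components.

**(i) Logarithmic geometry.** On the half-cylinder, a source or sink becomes a constant axial drift and a vortex becomes a constant angular drift. Each nonzero Fourier mode of the vorticity has one growing and one decaying exponent. The mean satisfies a first-order equation because the pressure is single-valued. It follows that $\omega(x_j)=0$ if $m_j\ne0$. Similar exponents appear at infinity in the work of Hillairet and Wittwer [HW].

**(ii) The head at a source and at a sink.** At a source, the combination $H-\nu(b_j/m_j)\omega$ cannot have a strict maximum, because its leading radial mode cancels. At a sink, $H$ cannot have a strict minimum. The second fact uses an integral form of Amick's observation [A2] that the head is monotone along zero lines of the vorticity. These are exactly the two inequalities needed in the energy identity.

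**(iii) A truncated energy identity.** We estimate the head in thin bands below its largest boundary value. This idea is from [KPR]. We implement it with Lipschitz truncations, so no Morse–Sard theorem is needed. The constancy of the limiting head on each wall is due to Kapitanskii and Pileckas [KP] and Amick [A1].

**(iv) Regularized cores.** We approximate the singularities in a way that preserves the maximum principle for $\omega$. At a sink, the vorticity that accumulates in the core becomes the unknown circulation.

### 1.6. Organization of the paper

Section 2 describes a regular solution near a singular point. Section 3 proves the a priori estimate. Section 4 solves the regularized problem and removes the regularization. Section 5 completes the proofs of Theorems 1.2 and 1.3.

**Notation.** Replacing $(u,p)$ by $(u/\nu,p/\nu^2)$, we take $\nu=1$. We write $\nabla^\perp=(-\partial_2,\partial_1)$. Polar components are denoted by $u^r,u^\theta$, and $\overline f$ is the angular mean of $f$. We fix $R>0$ so that the closed disks $\overline B_{2R}(x_j)$ are disjoint and contained in $\Omega$, and set
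$$
K_\rho=\Omega\setminus\bigcup_j\overline B_\rho(x_j).
$$
For operators $\Delta-u\cdot\nabla$ with locally bounded drift, we use without comment the maximum principle, Harnack's inequality, interior estimates [GT] and unique continuation.

## 2. Structure of the singular cores

### 2.1. Vorticity and head

We have $u\cdot\nabla u=\frac12\nabla|u|^2+\omega u^\perp$ and $\Delta u=\nabla^\perp\omega$. Hence the momentum equation is equivalent to each of
$$
-\Delta u+\nabla H=-\omega u^\perp,\qquad \nabla^\perp H=\omega u-\nabla\omega .\tag{2.1}
$$
Taking the curl and the divergence gives
$$
L\omega=0,\qquad LH=\omega^2,\qquad\text{where } L=\Delta-u\cdot\nabla .\tag{2.2}
$$

In this section we fix a regular solution and one singular point, which we place at the origin. Constants may depend on the solution. Write $u=U_{m,b}+a$ in $B_{2R}$. The field $a$ is in $H^1$, is divergence-free and has bounded curl. It is therefore bounded on $B_R$, say $|a|\le K$.

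Averaging the two components of (2.1) over circles gives
$$
\partial_r\overline H=\overline{\omega u^\theta},\qquad \partial_r\overline\omega=\overline{\omega u^r}.\tag{2.3}
$$

### 2.2. Fourier-mode analysis on the half-cylinder

Let $s=-\log r\ge s_0:=-\log R$. The vorticity equation and the second identity in (2.3) become
$$
(\partial_s^2+\partial_\theta^2+m\partial_s-b\partial_\theta)\omega=G:=e^{-s}(a^\theta\partial_\theta\omega-a^r\partial_s\omega),\tag{2.4}
$$
$$
\partial_s\overline\omega+m\overline\omega=-e^{-s}\,\overline{\omega a^r}.\tag{2.5}
$$
For $k\neq0$, the $k$-th Fourier mode of (2.4) has the characteristic exponents
$$
z_k^\pm=-\frac m2\pm\sqrt{\frac{m^2}4+k^2+ikb}.
$$
The real part of the square root is at least $\sqrt{m^2/4+k^2}$. Thus
$$
\pm\operatorname{Re}z_k^\pm\ge\sigma|k|,\qquad |z_k^+-z_k^-|\ge2|k|,\qquad \sigma:=\sqrt{\frac{m^2}4+1}-\frac{|m|}2\in(0,1].
$$
The gap $\sigma$ is set by the first mode. If $\omega_k$ and $G_k$ grow at an exponential rate smaller than $\operatorname{Re}z_k^+$, then
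$$
\omega_k(s)=c_ke^{z_k^-(s-s_0)}-\frac{1}{z_k^+-z_k^-}\left(\int_{s_0}^se^{z_k^-(s-y)}G_k(y)\,dy+\int_s^\infty e^{z_k^+(s-y)}G_k(y)\,dy\right).\tag{2.6}
$$

**Lemma 2.1.** *There are $\alpha\in(0,1)$ and a number $\omega(0)$ such that*
$$
|\omega-\omega(0)|+r|\nabla\omega|\le Cr^\alpha,\qquad m\,\omega(0)=0.\tag{2.7}
$$
*If $m\ne0$, then $r|\nabla H|\le Cr^\alpha$, and $H$ is continuous at $0$. If $m=0$, then $r|\nabla H|\le C$ and $r\partial_rH=b\,\omega(0)+O(r^\alpha)$. In all cases,*
$$
\sup_{B_\rho}|\omega|=\max_{\partial B_\rho}|\omega|\qquad(0<\rho\le R).\tag{2.8}
$$

*Proof.* The coefficients of (2.4) and the function $\omega$ are bounded on the cylinder. Interior estimates bound $\partial_s\omega$ and $\partial_\theta\omega$, so $G=O(e^{-s})$.

Let $0<\alpha<\sigma$. The integral term in (2.6) is at most $Ck^{-2}e^{-\alpha s}$, and the $c_k$ are uniformly bounded. Summing over $k\ne0$ gives $\omega-\overline\omega=O(e^{-\alpha s})$.

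The right side of (2.5) is $O(e^{-s})$. There are three cases.

- If $m=0$, then $\overline\omega$ converges at the rate $e^{-s}$.
- If $m>0$, then $\overline\omega=O(e^{-\alpha s})$, after decreasing $\alpha$ so that $\alpha<m$.
- If $m<0$, the homogeneous solution is unbounded, and the only bounded solution is $O(e^{-s})$.

Interior estimates for $\omega-\omega(0)$ now give (2.7). The statements about $H$ follow from (2.1).

If $m\ne0$, then (2.8) follows from the maximum principle in the punctured disk and $\omega(0)=0$. If $m=0$, put $\phi(s)=\int_{s_0}^s\exp(Ke^{-y})\,dy$. Then
$$
r^2L\phi=\phi''+e^{-s}a^r\phi'\le0,\qquad \phi\to\infty\quad(s\to\infty).
$$
Apply the maximum principle to $\pm\omega-\kappa\phi$ and let $\kappa\downarrow0$. ∎

### 2.3. The head at a source

**Lemma 2.2.** *If $m>0$, then for every $0<\rho\le R$,*
$$
H(0)\le\max_{\partial B_\rho}\Big(H-\frac bm\,\omega\Big).
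$$

*Proof.* Let $\widetilde H=H-\frac bm\omega$. This function is continuous, $\widetilde H(0)=H(0)$, and $L\widetilde H=\omega^2\ge0$. Suppose that the conclusion fails. The strong maximum principle then gives $\widetilde H<H(0)$ for $0<r\le\rho$.

For $\beta>0$ we have
$$
Lr^\beta=\beta(\beta-m-ra^r)\,r^{\beta-2}.
$$
Put $\beta_-=\max\{m/2,\ m-1/4\}$ and $\beta_+=m+1/2$. In a small punctured disk, $r^{\beta_-}$ is a supersolution and $r^{\beta_+}$ is a subsolution. Since $\omega(0)=0$, comparison in that disk gives
$$
|\omega|\le Cr^{\beta_-},\qquad \widetilde H\le H(0)-cr^{\beta_+}\quad\text{for some }c>0.\tag{2.9}
$$

On the other hand, $U_{m,b}$ does not contribute to $u^\theta-\frac bmu^r$. Hence (2.3) gives
$$
\partial_r\overline{\widetilde H}=\overline{\omega\Big(a^\theta-\frac bma^r\Big)}=O(r^{\beta_-}).
$$
The mean of $\widetilde H-H(0)$ is therefore $O(r^{1+\beta_-})$. This contradicts (2.9), because $1+\beta_->\beta_+$. ∎

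### 2.4. The head at a sink

**Lemma 2.3.** *If $m<0$, then $H(0)\ge\min_{\partial B_\rho}H$ for every $0<\rho\le R$.*

*Proof.* Suppose that $H(0)<t<\min_{\partial B_\rho}H$, and let $\eta=(t-H)^+$ on $B_\rho$. By Lemma 2.1, $H$ and $\omega$ belong to $H^1(B_\rho)$, and $|u||\nabla\omega|\le Cr^{\alpha-2}$ is integrable.

Since $\eta^2\in H_0^1(B_\rho)$, every $\phi\in H^1(B_\rho)$ satisfies
$$
\int\eta\,\nabla^\perp H\cdot\nabla\phi=-\frac12\int\nabla^\perp(\eta^2)\cdot\nabla\phi=0 .
$$
Take $\phi=\phi_\kappa:=\min\{\omega^+,\kappa\}/\kappa$, and let $E_\kappa=B_\rho\cap\{0<\omega<\kappa\}$. By (2.1) and dominated convergence,
$$
\frac1\kappa\int_{E_\kappa}\eta|\nabla\omega|^2=\frac1\kappa\int_{E_\kappa}\eta\,\omega\,u\cdot\nabla\omega\le\int_{E_\kappa}\eta|u||\nabla\omega|\longrightarrow0\qquad(\kappa\downarrow0).\tag{2.10}
$$

Choose $\rho'>0$ such that $\eta$ has a positive lower bound on $B_{\rho'}$. For $\zeta\in C_c^\infty(B_{\rho'})$ we have $\int\nabla^\perp H\cdot\nabla(\zeta\phi_\kappa)=0$. The terms in which the derivative falls on $\phi_\kappa$ tend to zero by (2.10). Therefore
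$$
\int(\omega^+u-\nabla\omega^+)\cdot\nabla\zeta=0 .
$$
Taking $\zeta$ radial, we find that $y(r)=\overline{\omega^+}$ satisfies
$$
y'=\overline{\omega^+u^r}\le\Big(\frac mr+K\Big)y\qquad\text{for a.e. }r<\rho'.
$$
Thus $r^{-m}e^{-Kr}y$ is nonnegative and nonincreasing. It tends to zero as $r\to0$, because $m<0$ and $y$ is bounded. Hence $\omega^+=0$ in $B_{\rho'}$.

The same argument applies to $-\omega$. By unique continuation, $\omega=0$ in $B_\rho$. Then $H$ is constant by (2.1), which contradicts the choice of $t$. ∎

## 3. The a priori estimate

### 3.1. Control of the velocity by the vorticity

**Lemma 3.1.** *Let $v\in H^1(\Omega)$ be divergence-free, with $v=g-\sum_jU_j$ on $\partial\Omega$. Then*
$$
\sum_j(|m_j|+|b_j|)+\|v\|_{H^1}\le C\big(\|g\|_{C^1}+\|\operatorname{curl}v\|_2\big),\tag{3.1}
$$
*where $C$ depends only on $\Omega$ and the points.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. The complex conjugate of $U_j$ is $(m_j-ib_j)/(z-x_j)$. For a complex polynomial $P$, Green's formula and the residue theorem give
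$$
\oint_{\partial\Omega}(g^1-ig^2)P\,dz=2\pi i\sum_j(m_j-ib_j)P(x_j)+\int_\Omega P\operatorname{curl}v .
$$
Choosing the Lagrange polynomials of the points $x_j$ bounds $m_j$ and $b_j$. The trace of $v$ is then bounded in $C^1$. Subtract an $H^1$ extension of this trace and use the identity $\|\nabla w\|_2^2=\|\operatorname{div}w\|_2^2+\|\operatorname{curl}w\|_2^2$ for $w\in H_0^1$. ∎

We also use the local estimate for the Stokes system [G, Chapter IV]. Suppose that $-\Delta u+\nabla H=\mathcal F$ and $\operatorname{div}u=0$ in $K_{\rho/2}$, and that $u=g$ on $\partial\Omega$. Then, for $1<q<\infty$ and $l\ge0$,
$$
\|u\|_{W^{l+2,q}(K_\rho)}+\|\nabla H\|_{W^{l,q}(K_\rho)}\le C\big(\|\mathcal F\|_{W^{l,q}(K_{\rho/2})}+\|u\|_{W^{1,q}(K_{\rho/2})}+\|g\|_{C^{l+2}}\big).\tag{3.2}
$$

### 3.2. A truncated energy identity

For small $d>0$, let $\Gamma_i^d\subset\Omega$ be the parallel curve at distance $d$ from $\Gamma_i$.

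**Lemma 3.2.** *Every regular solution satisfies*
$$
\int_\Omega\omega^2=2\pi\sum_{m_j\ne0}m_jH(x_j)-2\pi\sum_{m_j=0}b_j\,\omega(x_j)+\int_{\partial\Omega}\big(\omega\,g\cdot n^\perp-H\,g\cdot n\big).\tag{3.3}
$$
*Further, let $h=H/J^2$ with $J>0$. Let $f:\mathbb R\to[0,1]$ be Lipschitz and nondecreasing, with primitive $F$. Suppose that for each $i$, the function $F$ agrees with an affine function $F_i$ on an open interval containing $h(\Gamma_i^{d_i})$. Let $D$ be $\Omega$ with the layers between $\Gamma_i$ and $\Gamma_i^{d_i}$ removed. Then*
$$
\int_Df'(h)|\nabla h|^2\le2\pi\sum_{m_j\ne0}m_jF(h(x_j))-\sum_i\int_{\Gamma_i}F_i(h)\,g\cdot n+\mathcal E,\tag{3.4}
$$
*where*
$$
\mathcal E=J^{-2}\Big(2\pi\sum_{m_j=0}|b_j\,\omega(x_j)|+\int_{\partial\Omega}|\omega||g|\Big).
$$

*Proof.* Define $X=f(h)\nabla h-F(h)u$ in $D$, and $X=F_i'\nabla h-F_i(h)u$ in the $i$-th layer. The two definitions agree near $\Gamma_i^{d_i}$. By (2.2),
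$$
\operatorname{div}X=f'(h)|\nabla h|^2+J^{-2}f(h)\,\omega^2\quad\text{in }D,
$$
and $\operatorname{div}X=J^{-2}F_i'\omega^2\ge0$ in the layers. Integrate over $K_\rho$ and let $\rho\to0$.

On the walls, (2.1) gives $\int_{\Gamma_i}\partial_nH=\int_{\Gamma_i}\omega\,g\cdot n^\perp$, since the remaining term is a tangential derivative of $\omega$.

The circle around $x_j$ contributes
$$
\int_{\partial B_\rho(x_j)}\big(F(h)u^r-f(h)\partial_rh\big).
$$
If $m_j\ne0$, Lemma 2.1 shows that this tends to $2\pi m_jF(h(x_j))$. If $m_j=0$, the first term is $O(\rho|\log\rho|)$, and the second has absolute value at most $2\pi J^{-2}|b_j\omega(x_j)|+o(1)$. This proves (3.4).

The same computation with $f=1$, $F(y)=y$ and $J=1$ gives (3.3). ∎

### 3.3. The uniform bound

Fix the data of Theorem 1.2. For $0<\lambda\le1$, a *$\lambda$-solution* is a regular solution with boundary value $\lambda g$, flux parameters $\lambda m_j$, and circulation parameters $\lambda b_j$ at the sources and vortices. Its circulations at the sinks are unrestricted.

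**Proposition 3.3.** *There is a constant $C_*$ such that $\|\omega\|_2\le C_*$ for every $\lambda$-solution and every $0<\lambda\le1$.*

*Proof.* Suppose that $(u_k,H_k)$ are $\lambda_k$-solutions with $J_k=\|\omega_k\|_2\to\infty$. Let $K=K_{R/2}$. Normalize $H_k$ to have mean zero on $K$, and put $h_k=H_k/J_k^2$. We pass to subsequences without relabeling.

**Step 1. The limit flow.** Lemma 3.1 gives $\|u_k\|_{H^1(K_{R/4})}\le CJ_k$. Hence $\|\omega_ku_k\|_{L^{3/2}(K_{R/4})}\le CJ_k^2$. By (2.1) and (3.2), the sequences $h_k$ and $\omega_k/J_k^2$ are bounded in $W^{1,3/2}(K)$. We may assume that
$$
h_k\rightharpoonup h,\quad \omega_k/J_k^2\rightharpoonup0\quad\text{in }W^{1,3/2}(K),\qquad u_k/J_k\rightharpoonup\widehat u\quad\text{in }H^1(K).
$$
The traces converge in $L^1(\partial\Omega)$, and $\widehat u=0$ on $\partial\Omega$. Passing to the limit in (2.1) gives
$$
\nabla h=-(\operatorname{curl}\widehat u)\,\widehat u^\perp\quad\text{in }K.\tag{3.5}
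$$

Consider the curves $\Gamma_i^d$ for small $d$, and the circles $\partial B_r(x_j)$ for $R/2<r<R$. On each such curve $\gamma$,
$$
\sup_\gamma|\phi|^{3/2}\le C\int_\gamma\big(|\phi|^{3/2}+|\phi|^{1/2}|\nabla\phi|\big).
$$
Apply this to $\phi=h_k-h$ and to $\phi=\omega_k/J_k^2$, and integrate across each family of curves. The right side tends to zero by Hölder's inequality and Rellich's theorem. Along a subsequence, therefore,
$$
h_k\to h\quad\text{and}\quad\omega_k/J_k^2\to0\qquad\text{uniformly on almost every curve of these families.}\tag{3.6}
$$
By (2.8), $\omega_k(x_j)/J_k^2\to0$ for all $j$. Thus the quantity $\mathcal E$ in Lemma 3.2 tends to zero.

**Step 2. The head on the walls.** By (3.5) and Hardy's inequality, $|\nabla h|/\operatorname{dist}(\cdot,\partial\Omega)$ is integrable near $\partial\Omega$. Hence there is a sequence $d\to0$ of curves satisfying (3.6) for which $\int_{\Gamma_i^d}|\nabla h|\to0$.

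The restrictions of $h$ to these curves converge to its trace in $L^1$. It follows that the trace on $\Gamma_i$ is a constant $c_i$, and that along this sequence
$$
\sup_{\Gamma_i^d}|h-c_i|\to0.\tag{3.7}
$$

**Step 3. The head at the singular points.** For $m_j\ne0$, let $e_j=\lim_kh_k(x_j)\in[-\infty,\infty]$. At a source, the ratio of circulation to flux is $b_j/m_j$ for every $k$. Lemmas 2.2 and 2.3, together with (3.6), give for almost every $r\in(R/2,R)$
$$
e_j\le\max_{\partial B_r(x_j)}h\quad\text{at sources},\qquad e_j\ge\min_{\partial B_r(x_j)}h\quad\text{at sinks}.\tag{3.8}
$$
In particular, the number
$$
\mu=\max\big(\{c_0,\dots,c_M\}\cup\{e_j:m_j>0\}\big)
$$
is finite.

**Step 4. We claim that $h\ge\mu$ almost everywhere in $K$.** Let $t>0$ be so small that no $c_i$ lies in $[\mu-2t,\mu)$. Let $f_t$ equal $0$ on $(-\infty,\mu-t]$ and $1$ on $[\mu-t/2,\infty)$, and let it be linear in between. Its primitive $F(y)=\int_{-\infty}^yf_t$ is nonnegative and satisfies $F(y)\le t$ for $y\le\mu$.

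The function $f_t$ is constant near each $c_i$. By (3.6) and (3.7), we can choose arbitrarily small $d_i$ for which Lemma 3.2 applies to $h_k$ for all large $k$. The terms on the right of (3.4) are estimated as follows.

- Each sink contributes a nonpositive term.
- Each source contributes at most $2\pi m_jt+o(1)$.
- Each wall contributes at most $t\int_{\Gamma_i}|g|+o(1)$, since $h_k\to c_i$ in $L^1(\Gamma_i)$ and $0\le F_i(c_i)\le t$.

Since $(f_t')^2=(2/t)f_t'$, we obtain
$$
\limsup_{k\to\infty}\int_D|\nabla f_t(h_k)|^2\le C,
$$
with $C$ independent of $t$ and of the $d_i$. Use lower semicontinuity and then let $d_i\to0$. This gives $\int_K|\nabla f_t(h)|^2\le C$. By the Cauchy–Schwarz inequality,
$$
\int_K|\nabla f_t(h)|\le C\,\big|\{\mu-t<h<\mu\}\big|^{1/2}\longrightarrow0\qquad(t\downarrow0).\tag{3.9}
$$

Thus $f_t(h)$ converges in $W^{1,1}(K)$ to the indicator function of $\{h\ge\mu\}$. This function has zero gradient, so it is constant on the connected set $K$. We show that the constant is $1$.

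If $\mu=c_i$ for some $i$, then $f_t(h)$ has trace $1$ on $\Gamma_i$, and we are done. Otherwise $\mu=e_j$ at some source. By (3.8), $f_t(h)$ takes the value $1$ on almost every circle $\partial B_r(x_j)$ with $R/2<r<R$. On such a circle,
$$
1-f_t(h)\le\int_{\partial B_r(x_j)}|\nabla f_t(h)|.
$$
Integrating over the annulus and using (3.9) shows again that the constant is $1$. This proves the claim.

**Step 5. The contradiction.** Step 4 and the definition of $\mu$ give $c_i=\mu$ for all $i$, and $e_j\le\mu$ at every source. Step 4 and (3.8) give $e_j\ge\mu$ at every sink.

Divide (3.3) by $J_k^2$, and use (1.2) to subtract the constant $\mu$ from the head. We get
$$
1=2\pi\lambda_k\sum_{m_j\ne0}m_j\big(h_k(x_j)-\mu\big)-\lambda_k\int_{\partial\Omega}(h_k-\mu)\,g\cdot n+o(1).
$$
Each term of the sum has nonpositive upper limit, and the integral tends to zero. This is a contradiction. ∎

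## 4. Existence of solutions with regularized cores

### 4.1. The regularized problem

For $0<\delta<R$, set
$$
U_{m,b}^\delta(x)=\frac{mx+bx^\perp}{\max\{|x|,\delta\}^2}.
$$
Its divergence is $2m\delta^{-2}\mathbf 1_{B_\delta}$ and its curl is $2b\delta^{-2}\mathbf 1_{B_\delta}$.

Put $b_j^0=b_j$ at sources and vortices, and $b_j^0=0$ at sinks. By (1.2), the boundary field $g-\sum_jU_{m_j,b_j^0}(\cdot-x_j)$ has zero total flux. Fix a smooth divergence-free extension $A$ of this field to $\overline\Omega$.

Let $V$ be the space of divergence-free fields in $H_0^1(\Omega)$. Each $\varphi\in V$, extended by zero, equals $\nabla^\perp\phi$ for a unique compactly supported $\phi\in H^2(\mathbb R^2)$. Let $\Pi$ be the orthogonal projection in $L^2(\Omega)$ that subtracts the mean value on each disk $B_\delta(x_j)$ centered at a sink, and changes nothing outside these disks.

For $\lambda\in[0,1]$ and $w\in V$, define
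$$
u=\lambda A+\lambda\sum_jU^\delta_{m_j,b_j^0}(\cdot-x_j)+w,\qquad \omega=\Pi\operatorname{curl}(\lambda A+w).
$$
Set $\beta_j=\lambda b_j$ at sources and vortices, and $\beta_j=\frac1{2\pi}\int_{B_\delta(x_j)}\operatorname{curl}(\lambda A+w)$ at sinks. Then
$$
u=v+\sum_jU^\delta_{\lambda m_j,\beta_j}(\cdot-x_j),\qquad \operatorname{div}v=0,\qquad\operatorname{curl}v=\omega .\tag{4.1}
$$
Lemma 3.1 applies to $v$, with a constant independent of $\delta$. Taking $\lambda=0$ shows that $\|w\|_V:=\|\Pi\operatorname{curl}w\|_2$ is an equivalent Hilbert norm on $V$ for each fixed $\delta$.

The regularized problem is to find $w\in V$ such that, for all $\nabla^\perp\phi\in V$,
$$
\int_\Omega\big(\omega\Delta\phi+\omega\,u\cdot\nabla\phi\big)+\frac{2\lambda}{\delta^2}\sum_{m_j<0}m_j\int_{B_\delta(x_j)}\omega\phi=0.\tag{4.2}
$$

**Lemma 4.1.** *There is a constant $C$, independent of $\delta$, with the following property. For each $\delta\in(0,R)$, problem (4.2) has a solution $(\lambda,w)$ with $\|\omega\|_2\le C$ such that either $\lambda=1$ or $\|\omega\|_2\ge C_*+1$.*

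*Proof.* The integral $\int\omega\Delta\phi$ equals the inner product of $w$ with $\nabla^\perp\phi$ in $V$, plus a term independent of $w$. By the Riesz theorem, (4.2) takes the form $w=T_\lambda w$.

The map $(\lambda,w)\mapsto T_\lambda w$ is continuous and compact. Indeed, $\omega u$ depends continuously and boundedly on $(\lambda,w)$ in $L^{3/2}$, and the embeddings $V\subset L^3$ and $H^2(\Omega)\subset L^2(\Omega)$ are compact.

For $\lambda=0$ we have $u=w$. Testing with the stream function of $w$ gives $\langle T_0w,w\rangle_V=0$. Thus $w=\theta T_0w$ with $\theta\in[0,1]$ implies $w=0$. Consequently $I-T_0$ has Leray–Schauder degree one on every ball centered at $0$.

Take the ball of radius $C_*+1+\|\operatorname{curl}A\|_2$. Either $T_\lambda$ has a fixed point on its boundary for some $\lambda\in[0,1]$, or $T_1$ has a fixed point inside it. Since $\big|\|\omega\|_2-\|w\|_V\big|\le\|\operatorname{curl}A\|_2$, the lemma follows. ∎

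### 4.2. Removal of the regularization

**Proposition 4.2.** *Let $(\lambda_k,w_k)$ solve (4.2) with $\delta=\delta_k\to0$ and $\|\omega_k\|_2\le C$. Along a subsequence, $\lambda_k\to\lambda$ and $\omega_k\to\omega$ in $L^2(\Omega)$. If $\lambda>0$, then $\omega$ is the vorticity of a $\lambda$-solution. If $\lambda=0$, then $\omega=0$.*

*Proof.* We omit the index $k$. All bounds below are uniform in $k$.

*Estimates away from the cores.* Lemma 3.1 bounds $\|v\|_{H^1}$ and the $\beta_j$. If a test field has compact support in $K_\delta$, then its stream function is constant on each core. The last term of (4.2) then vanishes, because $\omega$ has mean zero on the cores of the sinks. By de Rham's theorem, (2.1) holds in $K_\delta$ with a single-valued $H$.

Starting from $\omega u\in L^{3/2}$ and iterating (3.2), we bound all derivatives of $u$ and $\nabla H$ on each fixed $K_\rho$.

*The vorticity in the cores.* Take $\phi\in C_c^\infty(\Omega)$ in (4.2). For fixed $\delta$, elliptic regularity and (4.1) give successively, and locally, $\omega\in W^{1,3/2}\subset L^6$, $u\in L^\infty$, and $\omega\in W^{2,q}$ for all finite $q$. At the sinks, the last term of (4.2) cancels the contribution of $\operatorname{div}u$. Hence
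$$
\Delta\omega-u\cdot\nabla\omega=c\,\omega,\qquad c=\frac{2\lambda}{\delta^2}\sum_{m_j>0}m_j\mathbf 1_{B_\delta(x_j)}\ge0 .\tag{4.3}
$$
The maximum principle bounds $|\omega|$ on $B_{2R}(x_j)$ by its values on the boundary circle. Thus $\|\omega\|_\infty\le C$. It follows that $|v|\le C$ and $|u|\le C/|x-x_j|$ in $B_R(x_j)$.

*The vorticity at a sink.* Near a sink, $c=0$. Let $r\le R/2$, and let $\omega^*$ and $\omega_*$ be the supremum and infimum of $\omega$ on $B_{2r}(x_j)$. One of the nonnegative solutions $\omega^*-\omega$ and $\omega-\omega_*$ is at least $(\omega^*-\omega_*)/2$ at some point of $\partial B_r(x_j)$.

The drift is bounded by $C/r$ near this circle. Harnack's inequality therefore bounds that solution below by a fixed multiple of $\omega^*-\omega_*$ on the whole circle. The maximum principle extends the bound to $B_r(x_j)$. Hence
$$
\operatorname{osc}_{B_r(x_j)}\omega\le\vartheta\,\operatorname{osc}_{B_{2r}(x_j)}\omega
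$$
with a fixed $\vartheta<1$. Iterating, and using that $\omega$ has mean zero on $B_\delta(x_j)$, we obtain $\alpha>0$ such that
$$
|\omega(x)|\le C(|x-x_j|+\delta)^\alpha\quad\text{in }B_R(x_j).\tag{4.4}
$$

*The limit.* Along a subsequence, $\lambda$ and the $\beta_j$ converge and $v$ converges weakly in $H^1$. After normalizing $H$, the pair $(u,H)$ converges smoothly on every $K_\rho$. The uniform bound on $\omega$ gives strong convergence in $L^2(\Omega)$. The limit is a regular solution, and it is a $\lambda$-solution if $\lambda>0$.

If $\lambda=0$, the boundary value and all fluxes of the limit vanish. Its circulations can be nonzero only at the original sinks, and there $\omega(x_j)=0$ by (4.4). Identity (3.3) then gives $\omega=0$. ∎

## 5. Proofs of the main results

### 5.1. Proof of Theorem 1.2

Let $\delta_k\to0$, and take the solutions given by Lemma 4.1. Suppose that $\|\omega_k\|_2\ge C_*+1$ for infinitely many $k$. Proposition 4.2 then yields a limit with $\|\omega\|_2\ge C_*+1$. This is impossible if $\lambda=0$, and it contradicts Proposition 3.3 if $\lambda>0$.

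Hence $\lambda_k=1$ for all large $k$, and Proposition 4.2 gives a regular solution of (1.1).

Estimate (1.3) follows from Proposition 3.3 and Lemma 3.1. By (2.7), $\omega$ is Hölder continuous and vanishes at the sources and sinks. Since $\operatorname{div}v=0$ and $\operatorname{curl}v=\omega$ in $\Omega$, Schauder estimates give $v\in C^{1,\alpha}(\overline\Omega)$. ∎

### 5.2. Proof of Theorem 1.3

Suppose that $u=-x/|x|^2+v$ is a solution with $v\in H^1(B_1)$. Recall that $\nu=1$.

**Step 1. The solution is regular.** Equations (2.4) and (2.5) hold with $m=-1$, $b=0$ and $a=v$. On a strip of unit length of the cylinder at position $s$, the embedding $H^1\subset L^4$ and the condition $\omega\in L^2$ give
$$
\|e^{-s}v\|_{L^4}=O(e^{-s/2}),\qquad\|\omega\|_{L^2}=o(e^s).
$$
Interior estimates give first $\omega=o(e^s)$, then $v=O(e^{s/2})$ from the div–curl system, and then $|\partial_s\omega|+|\partial_\theta\omega|=o(e^s)$. Thus the right sides of (2.4) and (2.5) are $O(e^{s/2})$.

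Here $z_k^+\ge|k|+\frac12>1$, so (2.6) applies and gives $\omega-\overline\omega=O(e^{s/2})$. The homogeneous solution $e^s$ of (2.5) is excluded by $\omega=o(e^s)$. Hence $\omega=O(r^{-1/2})\in L^3$, and $v$ is bounded.

Repeating the argument with right sides $O(e^{-s/2})$ shows that $\omega$ is bounded. By Lemma 2.1, $v\in C^{1,\alpha}(\overline B_1)$ and $H,\omega\in H^1(B_1)$.

**Step 2. The energy identity.** Put $w=v-\epsilon x^\perp=\nabla^\perp\psi\in V$ and $\zeta=\operatorname{curl}w=\omega-2\epsilon$. Then
$$
u^\perp\cdot w=-\frac{w^\theta}r-\epsilon\,x\cdot w .
$$
We have $\int\zeta=0$, $\int x\cdot w=0$ and $\int\zeta\,x\cdot w=-\int\Delta\psi\,\partial_\theta\psi=0$. Testing (2.1) with $w$ therefore gives
$$
\int_{B_1}\Big(\zeta^2-\frac{\zeta w^\theta}r\Big)=2\epsilon\int_{B_1}\frac{w^\theta}r .\tag{5.1}
$$

On the cylinder, the left side is $\iint\big((r\zeta)^2-(r\zeta)w^\theta\big)\,ds\,d\theta$. We estimate it mode by mode, with primes denoting $s$-derivatives. For $k\ne0$ write $\psi_k=r\chi_k$. Then
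$$
r\zeta_k=\chi_k''-2\chi_k'+(1-k^2)\chi_k,\qquad w_k^\theta=\chi_k-\chi_k',\qquad\chi_k(0)=\chi_k'(0)=0 .
$$
Since $\psi\in C^2$, the functions $\chi_k'$ and $\chi_k''$ are $O(e^{-s})$. The same holds for $\chi_k$ if $|k|\ge2$.

- *The mean.* Let $y=\overline{w^\theta}$, so that $r\overline\zeta=y-y'$. Since $y$ vanishes at both ends, the contribution is $\int(y')^2\ge0$.

- *The higher modes.* For $|k|\ge2$ we have $|(1-i\xi)^2-k^2|\ge3|1-i\xi|$ for all real $\xi$. Extending $\chi_k$ by zero and using Plancherel's theorem gives $\|w_k^\theta\|_2\le\frac13\|r\zeta_k\|_2$.

- *The first mode.* For $|k|=1$, the function $\chi_k$ need not decay. However, integration by parts gives
$$
\operatorname{Re}\int r\zeta_k\,(w_k^\theta)^*=\int|\chi_k'|^2-|\chi_k(\infty)|^2\le\frac14\int\big(|\chi_k''|^2+4|\chi_k'|^2\big)=\frac14\int|r\zeta_k|^2,
$$
where $*$ denotes complex conjugation.

Let $E=\|\omega-\overline\omega\|_{L^2(B_1)}^2$. Summing over the modes in (5.1), we obtain
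$$
\frac23E\le4\pi\epsilon\int_0^1\big(\overline{v^\theta}-\epsilon r\big)\,dr .\tag{5.2}
$$

**Step 3. The mean swirl.** Since $\overline{w^r}=0$, identity (2.3) gives
$$
\partial_r(r\overline\omega)=r\,\overline{(\omega-\overline\omega)\,w^r}.
$$
The field $w-\overline{w^\theta}e_\theta$ belongs to $V$ and has curl $\omega-\overline\omega$. Poincaré's inequality in the unit disk therefore gives $\|w^r\|_2\le E^{1/2}$.

Integrating from the origin, where $r\overline\omega$ vanishes, we find $|r\overline\omega|\le E/(2\pi)$. Hence
$$
|\overline{v^\theta}(r)|=\frac1r\left|\int_0^r\rho\,\overline\omega(\rho)\,d\rho\right|\le\frac E{2\pi}.
$$
Inserting this into (5.2) yields
$$
\frac23E+2\pi\epsilon^2\le2|\epsilon|E .
$$
This is impossible for $0<|\epsilon|\le1/3$. ∎

## References

[A1] C. J. Amick, Existence of solutions to the nonhomogeneous steady Navier–Stokes equations, *Indiana Univ. Math. J.* 33 (1984).

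[A2] C. J. Amick, On Leray's problem of steady Navier–Stokes flow past a body in the plane, *Acta Math.* 161 (1988).

[CFLZ] Z. Chen, M. Fei, Z. Lin and J. Zhao, Prandtl–Batchelor flows with a point vortex on a disk, arXiv:2410.07759.

[FGLT] M. Fei, C. Gao, Z. Lin and T. Tao, Prandtl–Batchelor flows on a disk, *Comm. Math. Phys.* 397 (2023).

[G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[H] G. Hamel, Spiralförmige Bewegungen zäher Flüssigkeiten, *Jahresber. Deutsch. Math.-Verein.* 25 (1917).

[HW] M. Hillairet and P. Wittwer, On the existence of solutions to the planar exterior Navier Stokes system, *J. Differential Equations* 255 (2013).

[K] H. Kim, Existence and regularity of very weak solutions of the stationary Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 193 (2009).

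[KP] L. V. Kapitanskii and K. Pileckas, On spaces of solenoidal vector fields and boundary value problems for the Navier–Stokes equations in domains with noncompact boundaries, *Trudy Mat. Inst. Steklov.* 159 (1983).

[KPPR] M. V. Korobkov, K. Pileckas, V. V. Pukhnachev and R. Russo, The flux problem for the Navier–Stokes equations, *Russian Math. Surveys* 69 (2014).

[KPR] M. V. Korobkov, K. Pileckas and R. Russo, Solution of Leray's problem for stationary Navier–Stokes equations in plane and axially symmetric spatial domains, *Ann. of Math.* 181 (2015).

[L] J. Leray, Étude de diverses équations intégrales non linéaires et de quelques problèmes que pose l'hydrodynamique, *J. Math. Pures Appl.* 12 (1933).

[P] V. V. Pukhnachev, Point vortex in a viscous incompressible fluid, *J. Appl. Mech. Tech. Phys.* 55 (2014).

[PZ] X. Pan and J. Zhao, Vanishing viscosity limit of the 2D stationary Navier–Stokes equations outside a rotating disc and its application, arXiv:2511.12953.

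[RT] A. Russo and A. Tartaglione, On the existence of singular solutions of the stationary Navier–Stokes problem, *Lith. Math. J.* 53 (2013).

[Z] Z. Zhang, Leray's problem for the stationary Navier–Stokes equations with low-regularity data in planar and three-dimensional axisymmetric Lipschitz domains, arXiv:2611.29707.
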